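\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title[Multiple packings with few holes]{A short proof of the decomposition theorem for multiple packings with few holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of arc-connected compact sets that covers no point of the plane more than $k$ times.
Pach and Walczak proved that if the union of any $n$ of the sets has $o(n^2)$ holes, then the family splits into boundedly many subfamilies of pairwise disjoint sets.
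We derive this theorem from two short probabilistic arguments.
The first replaces their hypergraph induction with a random coloring, and the second removes the dependence on separator theorems.
When the number of holes is linear in $n$, our proof gives $O(k^26^k)$ subfamilies, whereas the original bound is more than double exponential in $k$.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is a \emph{$k$-fold packing} if no point lies in more than $k$ of its members, and it is a \emph{packing} if its members are pairwise disjoint.
Any $k$ packings together form a $k$-fold packing, and it is natural to ask when, conversely, a $k$-fold packing splits into a number of packings bounded in terms of $k$.
An early answer was given by Pach \cite{Pac80}: for fat convex bodies, $O(k)$ packings suffice.

The question concerns the chromatic number of the \emph{intersection graph}, whose vertices are the members of the family and whose edges are the intersecting pairs.
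Asplund and Gr\"unbaum \cite{AsG60} showed that $O(k^2)$ colors are enough for a $k$-fold packing by axis-parallel rectangles.
For straight-line segments, Pawlik et al.\ \cite{PKK+14} showed that there is no bound at all, even when $k=2$.

Pach and Walczak \cite{PaW16} found a sufficient condition of a topological nature.
A \emph{hole} of a compact set $A\subseteq\setR^2$ is a bounded component of $\setR^2\setminus A$, and a finite family is said to \emph{determine} the holes of its union.
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Pach, Walczak \cite{PaW16}]
\label{thm:main}
For every\/ $k\in\setN$ and every\/ $f\colon\setN\to\setN$ with\/ $f(n)=o(n^2)$, there is an integer\/ $p=p_f(k)$ for which the following holds.
If\/ $\calF$ is a family of arc-connected compact sets in the plane, any\/ $n$ of which determine at most\/ $f(n)$ holes, then each\/ $k$-fold packing by members of\/ $\calF$ is a union of\/ $p$ packings.
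\end{theorem}

As in \cite{PaW16}, what we actually prove is a bound on the minimum degree.

\begin{theorem}[Pach, Walczak \cite{PaW16}]
\label{thm:degree}
For\/ $k$ and\/ $f$ as above, there is an integer\/ $p=p_f(k)$ such that, for every\/ $\calF$ as above, each nonempty finite\/ $k$-fold packing by members of\/ $\calF$ has a member that meets fewer than\/ $p$ of the others.
\end{theorem}

Given Theorem~\ref{thm:degree}, every finite $k$-fold packing by members of $\calF$ can be properly $p$-colored greedily.
The compactness theorem of de Bruijn and Erd\H{o}s \cite{BrE51} extends this to infinite ones, and Theorem~\ref{thm:main} follows.

The hypothesis on holes is satisfied with a linear function $f$ by pseudodiscs \cite{KLPS86} and by fat triangles \cite{MPS+94}.
Under the stronger hypothesis that the boundary of the union has linear complexity, Micek and Pinchasi \cite{MiP13} obtained $p=O(k)$ by the sampling method of Clarkson and Shor \cite{ClS89}.
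To our knowledge, the only earlier proof of the general statement is the original one.
It shows that there is no large set of pairwise disjoint members completely joined to another such set, and that every large subfamily contains many pairwise disjoint members.
The second part is an induction on $k$ that combines a Tur\'an theorem for hypergraphs with an analysis of the sets inside a well-chosen $(k-2)$-wise intersection.
The proof is completed by a theorem of Fox and Pach \cite{FoP10}, which rests on their separator theorem for string graphs.

Our proof has two independent steps.
First, $n$ members of a $k$-fold packing have only $o(n^2)$ intersecting pairs (Lemma~\ref{lem:pairs}).
The idea is to color the members at random and to treat the union of each color class as a single set.
This one step does the work of all the lemmas in \cite{PaW16}, and with the Fox--Pach theorem it already gives Theorem~\ref{thm:degree}.
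Second, an intersection graph of large minimum degree has a large dense subgraph (Lemma~\ref{lem:dense}).
We prove this directly, so the Fox--Pach theorem is not needed either.
Besides the fact that a planar graph on $n$ vertices has at most $3n$ edges, we quote only two classical results: the Mayer--Vietoris inequality and the Hanani--Tutte theorem.
For linear $f$ we get $p_f(k)=O(k^26^k)$, where the bound in \cite{PaW16} is more than double exponential.

Section~\ref{sec:two} states the topological inequality and shows how it is used when $k=2$.
Section~\ref{sec:pairs} counts the intersecting pairs for arbitrary $k$.
Section~\ref{sec:proof} contains the second step and completes the proof.

\section{The case of \texorpdfstring{$2$}{2}-fold packings}
\label{sec:two}

For a compact set $A\subseteq\setR^2$, let $b(A)$ be the number of connected components of $A$ plus the number of holes of $A$.
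This number may be infinite, and $b(\emptyset)=0$.

\begin{theorem}[Mayer--Vietoris inequality]
\label{thm:mv}
Any two compact sets\/ $A,B\subseteq\setR^2$ satisfy
\[b(A\cap B)\leq b(A)+b(B)+b(A\cup B).\]
\end{theorem}

No regularity of $A$ and $B$ is required.
Indeed, the \v{C}ech cohomology $\check H^i(A)$ over $\setQ$ counts the components of $A$ for $i=0$, and by Alexander duality it counts the holes for $i=1$ and vanishes for $i\geq 2$.
Thus $b(A)=\sum_i\dim\check H^i(A)$, and the inequality is obtained by summing over $i$ the dimension bounds given by the exact Mayer--Vietoris sequence
\[\check H^i(A)\oplus\check H^i(B)\to\check H^i(A\cap B)\to\check H^{i+1}(A\cup B).\]
See \cite[Chapter~6]{Spa66} for these facts.

To see how the inequality is applied, take a $2$-fold packing by $n$ arc-connected compact sets in which every subfamily determines at most $m$ holes.
The union $U$ of any subfamily then has $b(U)\leq n+m$.
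Color the sets with two colors so that at least half of the intersecting pairs receive both colors, and let $A$ and $B$ be the unions of the color classes.
The intersections of these pairs are pairwise disjoint compact sets whose union is $A\cap B$.
Hence there are at most $2b(A\cap B)\leq 6(n+m)$ intersecting pairs in all.

For $k>2$, the intersections of different pairs can overlap.
We will restore disjointness by counting maximal subfamilies with a common point instead of pairs.

\section{Upper bound on the number of intersecting pairs}
\label{sec:pairs}

We first iterate Theorem~\ref{thm:mv}.
Such iterations are standard in real algebraic geometry (see \cite{GaV05}), and a similar one is applied in \cite{PaW16} to individual members of the packing.

\begin{lemma}
\label{lem:iterate}
Let\/ $A_1,\ldots,A_r$ be compact sets in the plane.
If\/ $b(U)\leq\beta$ for every union\/ $U$ of some of these sets, then\/ $b(A_1\cap\cdots\cap A_r)\leq(2^r-1)\beta$.
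\end{lemma}

\begin{proof}
The case $r=1$ is trivial.
For $r\geq 2$, Theorem~\ref{thm:mv} and induction give
\[b\Bigl(\bigcap_{i\leq r}A_i\Bigr)\leq b\Bigl(\bigcap_{i<r}A_i\Bigr)+b(A_r)+b\Bigl(\bigcap_{i<r}(A_i\cup A_r)\Bigr)\leq 2(2^{r-1}-1)\beta+\beta.\qedhere\]
\end{proof}

The random coloring in the next proof is the one used by Erd\H{o}s and Kleitman \cite{ErK68} to find large $r$-partite subhypergraphs.

\begin{lemma}
\label{lem:pairs}
Let\/ $\calX$ be a\/ $k$-fold packing by\/ $n$ arc-connected compact sets in the plane, every subfamily of which determines at most\/ $m$ holes.
Then\/ $\calX$ has at most\/ $k^26^k(n+m)$ intersecting pairs.
\end{lemma}

\begin{proof}
A \emph{facet} is an inclusion-maximal subfamily of $\calX$ with a common point.
Fix $r$ with $2\leq r\leq k$, and let $n_r$ be the number of facets of size $r$.
Color the members of $\calX$ with $r$ colors, uniformly and independently.
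Call an $r$-element subfamily \emph{rainbow} if it receives all the colors.
This happens with probability $r!/r^r\geq 3^{-r}$, so we can fix a coloring with at least $3^{-r}n_r$ rainbow facets.

Let $A_i$ be the union of the members of color $i$.
The set $A=A_1\cap\cdots\cap A_r$ is the union of finitely many compact pieces, namely, the intersections of the rainbow subfamilies.
The piece of a rainbow facet is nonempty.
It is also disjoint from all other pieces, because any other rainbow subfamily has a member outside the facet, and by maximality that member misses the intersection of the facet.
So each rainbow facet accounts for at least one component of $A$ of its own.
Every union of some of $A_1,\ldots,A_r$ has at most $n$ components and at most $m$ holes, so Lemma~\ref{lem:iterate} yields
\[3^{-r}n_r\leq b(A)\leq 2^r(n+m).\]
Every intersecting pair lies in a facet, and no facet has more than $k$ members.
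Therefore, the number of intersecting pairs is at most
\[\sum_{r=2}^k\binom{r}{2}n_r\leq\frac{k^2}{2}\sum_{r=2}^k6^r(n+m)\leq k^26^k(n+m).\qedhere\]
\end{proof}

Since $K_{t,t}$ has $2t$ vertices and $t^2$ edges, Lemma~\ref{lem:pairs} shows that the intersection graphs in Theorem~\ref{thm:degree} contain no $K_{t,t}$ for some $t$ depending only on $k$ and $f$.
The theorem of Fox and Pach \cite{FoP10} used in \cite{PaW16} says that $K_{t,t}$-free intersection graphs of arc-connected sets in the plane have minimum degree bounded in terms of $t$.
A reader willing to quote it can therefore stop here.

\section{Proof of Theorem \ref{thm:degree}}
\label{sec:proof}

To finish without separators, we use the following planarity criterion, and only in the case that the edges in question do not cross at all.

\begin{theorem}[Hanani \cite{Cho34}, Tutte \cite{Tut70}]
\label{thm:ht}
If a graph can be drawn in the plane so that any two edges with no common endpoint cross an even number of times, then it is planar.
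\end{theorem}

Up to the constants, the statement of the next lemma is known.
Fox, Pach and Suk \cite{FPS21} deduced it from the optimal separator theorem for string graphs, which is proved in \cite{DRSW26} (correcting an earlier argument of Lee).
Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST25} obtained it without separators, from a general dichotomy for graphs together with the theorem of K\"uhn and Osthus \cite{KuO04} on induced subdivisions.
The direct proof below combines three familiar devices.
Adding edges inside neighborhoods until they become cliques comes from the theory of sparse graphs (see \cite{GHO+17}).
Drawing an auxiliary graph along the given sets is used by Matou\v{s}ek \cite{Mat14}.
Sampling vertices to remove unwanted adjacencies is used in \cite{KuO04} and in the probabilistic proof of the crossing lemma.

\begin{lemma}
\label{lem:dense}
Let\/ $d\in\setN$.
If the intersection graph of a nonempty finite family of arc-connected compact sets in the plane has minimum degree at least\/ $2d$, then some set of at most\/ $3001d$ of its vertices spans at least\/ $d^2/4$ edges.
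\end{lemma}

\begin{proof}
Let $G$ be a smallest nonempty induced subgraph with minimum degree at least $2d$, let $V$ be its vertex set, and let $n=|V|$.
Fix $w\in V$.
By minimality, $G-w$ can be emptied by repeatedly deleting a vertex of degree less than $2d$.
Orienting the edges in the order of deletion, with $w$ last, we obtain an orientation of $G$ in which all out-degrees are at most $2d$.

Set $L=3000d$.
We build a simple graph $H$ on $V$ greedily, starting with no edges and giving each new edge an \emph{owner}.
As long as some vertex $v$ owns fewer than $L$ edges and has two neighbors in $G$ that are not yet adjacent in $H$, we join them by an edge of $H$ owned by $v$.
At the end, every vertex owns at most $L$ edges, and if it owns fewer, then its neighborhood in $G$ is a clique in $H$.
We claim that
\begin{equation}
|E(H[S])|\leq L|S|/2\quad\text{for every }S\subseteq V.\tag{$*$}\label{eq:sparse}
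\end{equation}

For an edge $e=\{x,y\}$ of $H$ with owner $v$, let $P_e=\{x,v,y\}$.
Let $Z_e$ consist of the vertices in $P_e$ and their out-neighbors in $G$, so that $|Z_e|\leq 3(2d+1)\leq 9d$.
Form $R\subseteq S$ by taking each vertex of $S$ independently with probability $q=12/L$.
Say that $e$ is \emph{blocked} if some $z\in Z_e$ belongs to $R\setminus e$ or owns an edge with both ends in $R\setminus e$.
This event depends only on $R\setminus e$, and its probability is at most
\[9d(q+Lq^2)=9d\cdot 13q=\tfrac{1404}{3000}<\tfrac12.\]
Let $H_R$ be the graph on $R$ formed by the unblocked edges of $H[R]$.
Each edge of $H[S]$ belongs to $H_R$ with probability at least $q^2/2$.

The graph $H_R$ is always planar.
To see this, enlarge the set represented by each $x\in V$ to a connected open neighborhood $U_x$, so slightly that disjoint sets remain disjoint.
Place each $x\in R$ in $U_x$, and draw each edge $e$ of $H_R$ as a polygonal arc in the connected open set $\bigcup_{u\in P_e}U_u$, keeping the drawing in general position.
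Suppose that two edges $e$ and $e'$ with no common endpoint meet.
Then some vertex of $P_e$ is equal or adjacent in $G$ to some vertex of $P_{e'}$, so, after exchanging $e$ and $e'$ if necessary, there is $z\in Z_e\cap P_{e'}$.
This $z$ is an end or the owner of $e'$, and both ends of $e'$ lie in $R\setminus e$.
Thus $e$ is blocked, which is a contradiction.
By Theorem~\ref{thm:ht}, the graph $H_R$ is planar and hence has at most $3|R|$ edges.
Taking expectations gives $q^2|E(H[S])|/2\leq 3q|S|$, which is \eqref{eq:sparse}.

We use \eqref{eq:sparse} twice.
First, every nonempty subgraph of $H$ has a vertex of degree at most $L$, so $V$ can be ordered in such a way that, for each $x$, the set $T_x$ of later neighbors of $x$ in $H$ has size at most $L$.
Second, $H$ has at most $Ln/2$ edges, so at least $n/2$ vertices own fewer than $L$ edges.
Let $v$ be such a vertex.
Its neighborhood $N_G(v)$ is a clique in $H$ of size at least $2d$, so each of the first $d$ vertices $x$ of $N_G(v)$ in our order satisfies
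\[|N_G(v)\cap T_x|\geq d.\]
This inequality therefore holds for at least $dn/2$ pairs $(v,x)$, and some $x$ occurs in at least $d/2$ of them.
Take $T_x$ together with $\lceil d/2\rceil$ of the corresponding vertices $v$.
This set has at most $L+d=3001d$ vertices and spans at least $\frac12\cdot\frac d2\cdot d=d^2/4$ edges of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Replacing $f(n)$ by $\max_{i\leq n}f(i)$, which is still $o(n^2)$, we may assume that $f$ is nondecreasing.
Choose $d\in\setN$ so large that
\[d^2/4>k^26^k\bigl(3001d+f(3001d)\bigr).\]
By Lemma~\ref{lem:pairs}, any $3001d$ or fewer members of a $k$-fold packing by members of $\calF$ have fewer than $d^2/4$ intersecting pairs.
By Lemma~\ref{lem:dense}, the intersection graph of such a packing, if nonempty and finite, has a vertex of degree less than $2d$.
So we can take $p_f(k)=2d$.
In particular, if $f(n)=O(n)$, then $p_f(k)=O(k^26^k)$.
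\end{proof}

\end{document}
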